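\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\boxi}{box}
\def\Sscr{\mathcal{S}}
\def\Tscr{\mathcal{T}}
\def\NP{\mathcal{NP}}

\title{Rectangles and Four Orders:}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Boxicity Two is NP-Complete for Split Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph has boxicity at most two if it is the intersection graph of
axis-parallel rectangles in the plane. We prove that deciding this property is
$\NP$-complete for split graphs. Adiga, Bhowmick and Chandran proved the
corresponding statement for boxicity three in 2010, and Chakraborty and Francis
[Theory of Computing Systems, Vol.~64, 2020] recorded the case of boxicity two
as open.

A rectangle representation of a split graph amounts to four linear orders of
its clique. We show that a fixed frame of $23$ vertices confines the rest of
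the independent set to two opposite quadrants, where these orders act as two
unrelated pairs. Hardness follows even if all but nine vertices of the
independent set have degree two. The reduction has linear size, so under the
Exponential Time Hypothesis it also excludes $2^{o(n)}$-time algorithms.

\keywords{Boxicity \and Split graphs \and Rectangle intersection graphs \and
Caterpillars \and $\NP$-completeness}
\end{abstract}

\section{Introduction}

A \emph{box} in $\mathbb R^d$ is a product of $d$ closed intervals, and a box
in the plane is a \emph{rectangle}. A \emph{representation} of a graph $G$
assigns a box to each vertex so that two distinct vertices are adjacent exactly
when their boxes meet. The least dimension in which $G$ has a representation is
its \emph{boxicity} $\boxi(G)$, a parameter due to Roberts~\cite{Roberts}.

The graphs of boxicity at most one are the interval graphs, for which Booth and
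Lueker~\cite{BoothLueker} gave a linear-time recognition algorithm. In higher
dimensions recognition is $\NP$-complete: Yannakakis~\cite{Yannakakis} proved
this for boxicity three, and Kratochv\'{\i}l~\cite{Kratochvil} for boxicity
two.

\medskip

A \emph{split graph} is a graph whose vertex-set is partitioned into a clique
$K$ and an independent set $I$. The neighborhoods of the vertices of $I$ can be
any family of subsets of $K$, and the boxicity of split graphs is
unbounded~\cite{CozzensRoberts}. Adiga, Bhowmick and Chandran~\cite{ABC} showed
that it is hard to approximate, and that deciding $\boxi(G)\le 3$ is
$\NP$-complete for split graphs. For the latter result they construct a split
graph whose boxicity equals the threshold dimension of a given split graph.
This gives no information about boxicity two, because threshold dimension two
can be recognized in polynomial time~\cite{RaschleSimon}.

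Chakraborty and Francis~\cite[Section~4.2]{CF} studied the split graphs of
boxicity at most two, and pointed out that recognizing them was not known to be
either polynomial or $\NP$-complete. We settle this question.

\begin{theorem}\label{thm:main}
Deciding whether a split graph $G$ satisfies $\boxi(G)\le 2$ is
$\NP$-complete, even if all but nine vertices of its independent set have
degree two.
\end{theorem}

Split graphs are chordal, so the problem is $\NP$-complete for chordal graphs
as well.

The proof starts from the observation that the rectangles of $K$ have a common
point. Each of the four directions from this point orders $K$, and each vertex
of $I$ chooses a quadrant, in which it can use two of the four orders. The
obstacle to a reduction is that neighboring quadrants share an order. We remove
it by adding a fixed set of vertices that blocks two opposite quadrants and
puts no restriction on the other two. What remains is a partition problem.

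A \emph{caterpillar} is a tree containing a path that meets every edge, and a
\emph{caterpillar forest} is a graph whose components are caterpillars.

\begin{theorem}\label{thm:equivalence}
From a graph $H$ one can construct in polynomial time a split graph $G_H$ on
$|V(H)|+|E(H)|+23$ vertices such that $\boxi(G_H)\le 2$ if and only if $E(H)$
can be partitioned into two caterpillar forests. All but nine vertices of the
independent set of $G_H$ have degree two.
\end{theorem}

Since the construction adds only a constant number of auxiliary vertices, it
also gives an exponential lower bound.

\begin{theorem}\label{thm:eth}
Unless the Exponential Time Hypothesis fails, no algorithm decides in time
$2^{o(n)}$ whether a split graph on $n$ vertices has boxicity at most two.
\end{theorem}

\medskip

Section~\ref{sec:prelim} translates rectangle representations into orders and
describes what a single quadrant can represent. Section~\ref{sec:frame}
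constructs the frame that blocks two quadrants, which is the main new
ingredient. Section~\ref{sec:hardness} proves the three theorems, and
Section~\ref{sec:conclusion} gives two consequences and some open questions.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and have at least one vertex. The
neighborhood of a vertex $v$ is $N(v)$. Subgraphs need not be induced, and
\emph{order} always means linear order. A single point is allowed as a
rectangle. This is harmless, since enlarging all rectangles of a representation
by a sufficiently small amount creates no new intersection.

\subsection{Describing rectangle representations by four orders}

Let $<_0,<_1,<_2,<_3$ be orders of a finite set $K$, with indices taken modulo
$4$. The four pairs
\[
\{0,1\},\qquad \{1,2\},\qquad \{2,3\},\qquad \{3,0\}
\]
are called \emph{corners}. Note that the complement of a corner is a corner.

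Let $\emptyset\ne S\subseteq K$ and $w\in K\setminus S$. The index $i$
\emph{cuts $w$ from $S$} if $w<_i s$ for every $s\in S$. The set $S$
\emph{fits} a corner if every element of $K\setminus S$ is cut from $S$ by at
least one of the two indices of that corner.

Encoding interval supergraphs by vertex orders is a known technique, see
Olariu~\cite{Olariu} and Caoduro and Seb\H{o}~\cite{CaoduroSebo}. For split
graphs, it is shown in~\cite{ABC} that the vertices of $I$ may be represented
by points and that each axis gives rise to two threshold graphs. The following
lemma is a form of this observation that also records which of the four
resulting orders can be used together.

\begin{lemma}\label{lem:orders}
Let $G$ be a split graph with clique $K\neq\emptyset$ and independent set $I$.
Then $\boxi(G)\le 2$ if and only if there are four orders of $K$ such that
every nonempty set $N(v)$, $v\in I$, fits some corner. In that case $G$ has a
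representation in which the vertices of $I$ are points and all rectangles of
$K$ contain the origin.
\end{lemma}

\begin{proof}
Let $(R_v)$ be a representation of $G$ by rectangles. Pairwise intersecting
intervals have a common point, so the rectangles of $K$ have one too, and we
take it as the origin. For $w\in K$ we can then write
\begin{equation}\label{eq:rectangle}
R_w=[-r_2(w),\,r_0(w)]\times[-r_3(w),\,r_1(w)]
\end{equation}
with all $r_i(w)\ge 0$. Let $<_i$ list $K$ by non-decreasing $r_i$, breaking
ties arbitrarily.

Let $v\in I$ with $N(v)\ne\emptyset$, and write
$R_v=[t_0,-t_2]\times[t_1,-t_3]$. Then $R_v$ meets $R_w$ if and only if
$r_i(w)\ge t_i$ for all four indices $i$. Since $t_0+t_2\le 0$ and
$t_1+t_3\le 0$, the indices with $t_i>0$ are contained in a corner $C$. If
$w\in K\setminus N(v)$, then $r_i(w)<t_i$ for some $i$. This forces $t_i>0$, so
$i\in C$. Moreover $r_i(w)<t_i\le r_i(s)$ for every $s\in N(v)$, so $i$ cuts
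$w$ from $N(v)$. Hence $N(v)$ fits $C$.

Conversely, suppose that the four orders are given. Let
$r_i(w)\in\{1,\dots,|K|\}$ be the position of $w$ in $<_i$, and define $R_w$
by~(\ref{eq:rectangle}). Put $e_0=(1,0)$, $e_1=(0,1)$, $e_2=-e_0$ and
$e_3=-e_1$. Suppose that $N(v)$ fits $\{i,i+1\}$, and let
$t_j=\min\{r_j(s):s\in N(v)\}$ for $j\in\{i,i+1\}$. Represent $v$ by a point
\[
\alpha e_i+\beta e_{i+1},\qquad\text{where}\quad t_i-1<\alpha<t_i
\quad\text{and}\quad t_{i+1}-1<\beta<t_{i+1}.
\]
As $\alpha,\beta>0$, this point lies in $R_w$ if and only if $r_i(w)\ge t_i$
and $r_{i+1}(w)\ge t_{i+1}$. Both inequalities hold for $w\in N(v)$, and one of
them fails for every other $w\in K$. There are infinitely many choices for each
point, so the points can be chosen distinct. Finally, represent the isolated
vertices of $I$ by distinct points far from the origin.
\qed
\end{proof}

\subsection{Describing one corner by caterpillars}

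Call a family $\Sscr$ of nonempty subsets of a finite set $M$ \emph{flat} if
$M$ has two orders with the following property: for every $S\in\Sscr$, each
element of $M\setminus S$ precedes all of $S$ in at least one of the two
orders. Thus the sets that fit a given corner form a flat family.

A \emph{leg} at a vertex $x$ is a path with two edges starting at $x$. A
\emph{spider} is the union of three legs at $x$, any two of which share only
$x$. The next lemma is the known description of the graphs of order dimension
at most two (see Felsner and Trotter~\cite{FelsnerTrotter}). We include a
proof.

\begin{lemma}\label{lem:caterpillar}
For a graph $F=(M,E)$ the following are equivalent.
\begin{itemize}
\item[(i)] $E$ is flat, as a family of two-element subsets of $M$.
\item[(ii)] The edges can be listed so that, for every vertex, the edges
containing it are consecutive.
\item[(iii)] $F$ contains no cycle and no spider.
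\item[(iv)] $F$ is a caterpillar forest.
\end{itemize}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Let $<_0,<_1$ be the two orders, and let $m_i(e)$ be the
smaller end of the edge $e$ in $<_i$. If $e\ne f$, then a vertex of
$f\setminus e$ precedes both ends of $e$ in one of the orders, so
$m_i(f)<_i m_i(e)$ for some $i$. By symmetry $m_j(e)<_j m_j(f)$ for some $j$,
and necessarily $j\neq i$. Hence the edges can be listed as $f_1,\dots,f_k$ so
that $m_0$ strictly increases in $<_0$ and $m_1$ strictly decreases in $<_1$.
If $a<b<c$ and $w\in f_a\cap f_c$, then
\[
m_0(f_b)<_0 m_0(f_c)\le_0 w\qquad\text{and}\qquad m_1(f_b)<_1 m_1(f_a)\le_1 w .
\]
So $w$ precedes all of $f_b$ in neither order, and therefore $w\in f_b$.

(ii)$\Rightarrow$(i). Take such a list $f_1,\dots,f_k$. For a non-isolated
vertex $w$, let $\ell(w)$ and $r(w)$ be the first and the last index of an edge
containing $w$. Let $<_0$ list these vertices by non-decreasing $r$, and let
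$<_1$ list them by non-increasing $\ell$. Put the isolated vertices at the
beginning of both orders. If a non-isolated vertex $w$ is not in $f_b$, then
$r(w)<b$ or $\ell(w)>b$, while $\ell(s)\le b\le r(s)$ for both $s\in f_b$. So
$w$ precedes $f_b$ in one of the orders.

(ii)$\Rightarrow$(iii). Property (ii) is inherited by subgraphs, so it suffices
to show that cycles and spiders do not have it. For a cycle, both ends of the
first edge of the list would have to belong to the second edge, which is
impossible. For a spider with center $x$, let the edges at $x$ appear in the
order $xa,xb,xc$, and let $bb'$ be the other edge at $b$. It comes before $xa$
or after $xc$. In both cases the two edges at $b$ are not consecutive.

(iii)$\Rightarrow$(iv). Let $P$ be a longest path in a component of the forest
$F$. If an edge of this component is disjoint from $P$, then some vertex $x$ of
$P$ has a leg meeting $P$ only in $x$. As $P$ is longest, it has at least two
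edges on each side of $x$, and we get a spider.

(iv)$\Rightarrow$(ii). Treat the components one after the other. Let
$x_1\dots x_h$ be a path meeting all edges of a component. List the edges at
$x_1$ that are not on the path, then $x_1x_2$, then the edges at $x_2$ that are
not on the path, then $x_2x_3$, and so on.
\qed
\end{proof}

\section{Blocking two opposite corners}\label{sec:frame}

Let $M$ be a nonempty finite set and $\Sscr$ a family of nonempty subsets of
$M$. Add ten new elements to $M$:
\[
K=M\cup\{b_0,b_1,b_2,b_3\}\cup\{p_0,p_1,p_2,p_3\}\cup\{g,g'\}.
\]
Write $g_0=g_3=g$ and $g_1=g_2=g'$. The \emph{frame} consists of the following
thirteen subsets of $K$, where $j\in\{0,1,2,3\}$:
\begin{align*}
B_j&=K\setminus\{b_j\}, & P_j&=B_j\setminus\{p_i: i\ne j\},\\
Q_j&=\{p_j,g_j\},       & D&=K\setminus\{b_0,b_3\}.
\end{align*}
Let $G(\Sscr)$ be the split graph with clique $K$ that has one independent
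vertex with neighborhood $S$ for each set $S$ of the frame and for each
$S\in\Sscr$. It has $|M|+|\Sscr|+23$ vertices.

The sets $B_j$ tell the four orders apart, as in the standard example of
Dushnik and Miller~\cite{DushnikMiller}. The sets $P_j$ and $Q_j$ then force
$g$ to come after $M$ in two of the orders, and $g'$ to come after $M$ in the
other two. The set $D$ ensures that these two pairs of orders are corners.

\begin{lemma}\label{lem:frame}
We have $\boxi(G(\Sscr))\le 2$ if and only if $\Sscr$ can be partitioned into
two flat families.
\end{lemma}

\begin{proof}
Suppose first that $\Sscr=\Sscr'\cup\Sscr''$, where $\Sscr'$ is flat with
respect to the orders $M_0,M_1$ of $M$, and $\Sscr''$ is flat with respect to
the orders $M_2,M_3$. Extend them to $K$ as follows, each row increasing from
left to right:
\[
\begin{array}{c@{\qquad}c@{\ \ }|@{\ \ }c@{\ \ }|@{\ \ }c@{\ \ }|@{\ \ }c@{\ \ }|@{\ \ }c}
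<_0: & b_0 & p_1\ p_2\ p_3 & b_1\ b_2\ b_3\ g' & M_0 & p_0\ g\\
<_1: & b_1 & p_0\ p_2\ p_3 & b_0\ b_2\ b_3\ g  & M_1 & p_1\ g'\\
<_2: & b_2 & p_0\ p_1\ p_3 & b_0\ b_1\ b_3\ g  & M_2 & p_2\ g'\\
<_3: & b_3 & p_0\ p_1\ p_2 & b_0\ b_1\ b_2\ g' & M_3 & p_3\ g
\end{array}
\]
In row $j$, the sets $B_j$, $P_j$ and $Q_j$ consist of everything after the
first, the second and the last bar, respectively. So they fit both corners
containing $j$. The set $D$ fits $\{3,0\}$, because $b_3$ is first in $<_3$ and
$b_0$ is first in $<_0$.

Each of the ten new elements precedes all of $M$ in $<_0$ or in $<_1$. Hence
every member of $\Sscr'$ fits $\{0,1\}$. Each of them also precedes all of $M$
in $<_2$ or in $<_3$, so every member of $\Sscr''$ fits $\{2,3\}$. By
Lemma~\ref{lem:orders}, $\boxi(G(\Sscr))\le 2$.

\smallskip
Conversely, suppose that $\boxi(G(\Sscr))\le 2$, and take four orders of $K$ as
in Lemma~\ref{lem:orders}. For each $j$, some index $\pi(j)$ cuts $b_j$ from
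$B_j$, that is,
\begin{equation}\label{eq:first}
\text{$b_j$ is the first element of $<_{\pi(j)}$.}
\end{equation}
An order has only one first element, so $\pi$ is a permutation of
$\{0,1,2,3\}$.

\smallskip\noindent\textbf{Claim 1.} \emph{If $i\ne j$, then $p_i$ precedes all
of $P_j$ in $<_{\pi(j)}$.}

Some index $\pi(k)$ cuts $p_i$ from $P_j$. If $k\ne j$, then $b_k\in P_j$, so
$p_i<_{\pi(k)}b_k$, contrary to~(\ref{eq:first}). Hence $k=j$.

\smallskip\noindent\textbf{Claim 2.} \emph{For every $u\in M$ and every $i$, we
have $u<_{\pi(i)}g_i$.}

Some index $\pi(j)$ cuts $u$ from $Q_i=\{p_i,g_i\}$. If $j\ne i$, then Claim~1
gives $p_i<_{\pi(j)}u$, since $u\in M\subseteq P_j$. This is a contradiction,
so $j=i$.

\smallskip\noindent\textbf{Claim 3.} \emph{The pair $\{\pi(0),\pi(3)\}$ is a
corner.}

Since $b_1,b_2\in D$, by~(\ref{eq:first}) the indices $\pi(1)$ and $\pi(2)$ cut
nothing from $D$. Since $b_0\in P_3$ and $b_3\in P_0$, Claim~1 gives
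\[
p_1<_{\pi(3)}b_0\qquad\text{and}\qquad p_1<_{\pi(0)}b_3 .
\]
As $p_1\in D$, the index $\pi(3)$ does not cut $b_0$ from $D$, and $\pi(0)$
does not cut $b_3$ from $D$. So $b_0$ can be cut from $D$ only by $\pi(0)$, and
$b_3$ only by $\pi(3)$. A corner that $D$ fits must therefore contain both
indices, which proves the claim.

\smallskip
The complementary pair $\{\pi(1),\pi(2)\}$ is then a corner too. Let
$S\in\Sscr$. By Claim~2, neither $\pi(0)$ nor $\pi(3)$ cuts $g$ from $S$, and
neither $\pi(1)$ nor $\pi(2)$ cuts $g'$ from $S$. So $S$ fits neither of these
two corners, and must fit one of the other two. Assign each $S\in\Sscr$ to a
corner that it fits. This partitions $\Sscr$ into two families, and restricting
the orders to $M$ shows that both are flat.
\qed
\end{proof}

\section{Boxicity two for split graphs}\label{sec:hardness}

We first apply Lemma~\ref{lem:frame} to the edge-set of a graph, and then
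supply hard instances of the resulting partition problem.

\subsection{Proof of Theorem~\ref{thm:equivalence}}

Take $M=V(H)$, $\Sscr=E(H)$ and $G_H=G(\Sscr)$. This graph has
$|V(H)|+|E(H)|+23$ vertices and can be constructed in polynomial time. Its
independent vertices have degree two, except for the nine that correspond to
the sets $B_j$, $P_j$ and $D$. By Lemma~\ref{lem:frame}, $\boxi(G_H)\le 2$ if
and only if $E(H)$ can be partitioned into two flat families. By
Lemma~\ref{lem:caterpillar}, the flat subfamilies of $E(H)$ are exactly the
edge-sets of the caterpillar forests in $H$.
\qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:eth}}

Partitioning a graph into two caterpillar forests is known to be
$\NP$-complete, see Gy\'arf\'as and West~\cite{GyarfasWest} and Gon\c{c}alves
and Ochem~\cite{GoncalvesOchem}. Theorem~\ref{thm:eth} needs a reduction of
linear size, so we give one here.

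Let $\Tscr$ be a family of three-element subsets of a finite set $X$. A
\emph{proper coloring} of $(X,\Tscr)$ colors $X$ red and blue so that no member
of $\Tscr$ is monochromatic.

\begin{lemma}\label{lem:reduction}
From $(X,\Tscr)$ one can construct in polynomial time a graph $H$ with
$7+5|X|+7|\Tscr|$ vertices and $12+7|X|+9|\Tscr|$ edges such that $E(H)$ can be
partitioned into two caterpillar forests if and only if $(X,\Tscr)$ has a
proper coloring.
\end{lemma}

\begin{proof}
The graph $H$ consists of the following parts:
\begin{itemize}
\item[-] two copies of $K_4$ that share exactly one vertex $y$;
\item[-] for each $x\in X$, a path $a'_x\,a_x\,z_x\,c_x\,c'_x$ and the three
edges $ya_x$, $yz_x$, $yc_x$;
\item[-] for each $T\in\Tscr$, a vertex $k_T$;
\item[-] for each $T\in\Tscr$ and $x\in T$, two vertices $t_{x,T}$, $t'_{x,T}$
and the three edges joining $t_{x,T}$ to $z_x$, $k_T$ and $t'_{x,T}$.
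\end{itemize}

Suppose that $E(H)$ is colored red and blue so that each color is a caterpillar
forest. By Lemma~\ref{lem:caterpillar}, there is no monochromatic cycle or
spider. The six edges of each $K_4$ are partitioned into two forests, so both
are spanning trees. Neither is a star, since the other would then be a
triangle. Hence both are paths on four vertices, and each contains a leg at
$y$. The two copies of $K_4$ thus provide $y$ with two legs of each color,
sharing only $y$.

Let $v\in\{a_x,z_x,c_x\}$. An edge $vw$ with $w\ne y$ cannot have the color of
$yv$, for then $y\,v\,w$ would be a third leg of this color. So all edges at
$v$ other than $yv$ have the same color. It follows that the four edges of the
path $a'_x\,a_x\,z_x\,c_x\,c'_x$ and all edges $z_xt_{x,T}$ have a common
color, which we call $\chi(x)$.

This path gives $z_x$ two legs of color $\chi(x)$. To avoid a third one, the
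edges $t_{x,T}k_T$ and $t_{x,T}t'_{x,T}$ must both have the color opposite to
$\chi(x)$. If $\chi$ were constant on some $T\in\Tscr$, the three legs
$k_T\,t_{x,T}\,t'_{x,T}$ with $x\in T$ would form a monochromatic spider. So
$\chi$ is a proper coloring.

\smallskip
Conversely, let $\chi$ be a proper coloring. Partition each $K_4$ into a red
and a blue path on four vertices. Give the color $\chi(x)$ to the path
$a'_x\,a_x\,z_x\,c_x\,c'_x$ and to the edges $z_xt_{x,T}$. Give the opposite
color to $ya_x$, $yz_x$, $yc_x$ and to the edges $t_{x,T}k_T$ and
$t_{x,T}t'_{x,T}$. The red components that contain an edge are the following:
\begin{itemize}
\item[-] the component of $y$, consisting of the red paths of the two copies of
$K_4$ and of pendant edges at $y$; whether $y$ is an end or an inner vertex of
these paths, this is a path through $y$ with pendant edges at $y$;
\item[-] for each red $x$, the path $a'_x\,a_x\,z_x\,c_x\,c'_x$ with pendant
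edges at $z_x$;
\item[-] for each $T\in\Tscr$, the union of the legs $k_T\,t_{x,T}\,t'_{x,T}$
over the blue elements $x$ of $T$; there are at most two such elements, so this
is a path.
\end{itemize}
All of these are caterpillars, and the same argument applies to blue.
\qed
\end{proof}

\noindent\emph{Proof of Theorems~\ref{thm:main} and~\ref{thm:eth}.}
The four orders of Lemma~\ref{lem:orders} can be checked in polynomial time, so
the problem belongs to $\NP$.

Deciding whether $(X,\Tscr)$ has a proper coloring is
$\NP$-complete~\cite{Lovasz}. We recall the standard reduction in order to
bound its size. Take a 3-SAT formula with $\nu$ variables and $m$ clauses, each
on three distinct variables. Introduce one further variable $s_C$ for each
clause $C$. The set $X$ contains a special element $f$ and, for each old or new
variable $s$, the two literals $s,\bar s$ and three auxiliary elements
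$h_s^1,h_s^2,h_s^3$. The family $\Tscr$ contains the triples
\[
\{s,\bar s,h_s^1\},\quad \{s,\bar s,h_s^2\},\quad \{s,\bar s,h_s^3\},\quad
\{h_s^1,h_s^2,h_s^3\}
\]
for each variable $s$, and the triples $\{l_1,l_2,s_C\}$ and
$\{\bar s_C,l_3,f\}$ for each clause $C=l_1\vee l_2\vee l_3$.

The auxiliary elements of $s$ can be properly colored exactly when $s$ and
$\bar s$ have different colors. Read the color of $f$ as ``false''. Then $s_C$
can be given a value making both triples of $C$ non-monochromatic exactly when
$l_1,l_2,l_3$ are not all false. Hence $(X,\Tscr)$ has a proper coloring if and
only if the formula is satisfiable, and $|X|+|\Tscr|=O(\nu+m)$.

Now apply Lemma~\ref{lem:reduction} and then Theorem~\ref{thm:equivalence}. In
polynomial time we obtain a split graph on
\[
n=42+12|X|+16|\Tscr|=O(\nu+m)
\]
vertices that has boxicity at most two if and only if the formula is
satisfiable. All but nine of its independent vertices have degree two. This
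proves Theorem~\ref{thm:main}.

By the sparsification lemma of Impagliazzo, Paturi and Zane~\cite{IPZ}, the
Exponential Time Hypothesis implies that 3-SAT cannot be solved in time
$2^{o(\nu+m)}$. A $2^{o(n)}$-time algorithm for our problem would achieve this,
which proves Theorem~\ref{thm:eth}.
\qed

\section{Conclusion}\label{sec:conclusion}

For split graphs, as for general graphs, recognition becomes hard as soon as
intervals are replaced by rectangles. We mention two geometric consequences.

The \emph{stab number} of a graph is the least $k$ for which it has a
representation by rectangles together with $k$ horizontal lines such that every
rectangle meets one of the lines. Chakraborty and
Francis~\cite[Theorem~8]{CF} proved that every split graph of boxicity at most
two has stab number at most three. So by Theorem~\ref{thm:main}, deciding
whether a split graph has stab number at most three is $\NP$-complete.

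It is also $\NP$-hard to decide whether a $0$--$1$ matrix is the incidence
matrix of points and axis-parallel rectangles in the plane. Indeed, take the
matrix whose columns are indexed by the clique of $G_H$ and whose rows are the
neighborhoods of its independent vertices, and add a row of ones. If
$\boxi(G_H)\le 2$, then Lemma~\ref{lem:orders} realizes this matrix, with the
origin for the added row. Conversely, in any realization the rectangles have a
common point, and the points are distinct because the rows are. So a
realization yields a representation of $G_H$.

We end with three questions. If every independent vertex has degree at most
one, then the boxicity is at most two, since an order and its reverse show that
the singletons form a flat family. Our frame uses nine vertices of large
degree, and we do not know whether they are necessary.

\begin{problem}
Is deciding $\boxi(G)\le 2$ still $\NP$-complete for split graphs in which
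\emph{every} vertex of the independent set has degree two?
\end{problem}

The sets $B_0,B_1,B_2$ and the elements $b_0,b_1,b_2$ induce a $3$-sun, so the
graphs $G_H$ are not strongly chordal.

\begin{problem}
Can boxicity two be recognized in polynomial time for strongly chordal split
graphs?
\end{problem}

Trying all quadruples of orders in Lemma~\ref{lem:orders} takes time
$2^{O(n\log n)}$, which leaves a gap with Theorem~\ref{thm:eth}.

\begin{problem}
Can boxicity two be recognized in time $2^{O(n)}$ for split graphs?
\end{problem}

\end{document}
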